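\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\def\pa{\lhd}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\one{\mathbf 1}
\def\d{\,{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Sharp conditions for the filtration of a stationary process to be standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a stationary process whose conditional laws given the past have densities. Ceillier and Leuridan proved that its natural filtration has a generating parametrization, hence is standard, when these densities are positive and the average influences $\eta_n$ of the distant past are summable.

We replace both hypotheses by a bound on one exponent $\theta$, which vanishes in their situation. An ergodic process with $\theta<1/2$ has a standard filtration, and the constant $1/2$ is optimal. For positive continuous kernels on a finite set, the bound $\eta_n\le c/n$ is sufficient if $c<1/2$ and insufficient if $c>1/2$. A generating parametrization exists if $\theta<1/4$, or if $\theta<1/2$ and there are two letters. We also give a criterion which allows arbitrary zeros of the densities. Finally, we construct a standard filtration with no generating parametrization.
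\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $X=(X_n)_{n\in\Z}$ take its values in a standard Borel space $E$. We write $X_{i:j}=(X_i,\dots,X_j)$, $X^\pa_n=(X_k)_{k\le n}$ and $\F^X_n=\sigma(X^\pa_n)$. All $\sigma$-fields are completed. A past is an element of the space $E^\pa$ of sequences $(x_k)_{k\le-1}$, and $xw$ is the past obtained by appending the finite word $w$ to $x$.

A \emph{parametrization} of $X$ is a sequence $U$, defined on a possibly larger probability space, such that each $U_n$ is independent of $\F^{X,U}_{n-1}$ and $X_n=\phi_n(X^\pa_{n-1},U_n)$ for some measurable map $\phi_n$. It is \emph{generating} if $\F^X_n\subset\F^U_n$ for all $n$. It is \emph{stationary} if $(X,U)$ is stationary and $\phi_n$ does not depend on $n$. The filtration $\F^X$ is \emph{standard} if, after an enlargement of the space, $(\F^X_n)_{n\le0}$ can be immersed in the filtration of an i.i.d.\ sequence of real random variables; immersion means that martingales remain martingales. A generating parametrization implies standardness, which implies that the tail $\sigma$-field $\F^X_{-\infty}$ is trivial.

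We will use the I-cosiness criterion of \'Emery and Schachermayer \cite[Theorem 2]{ES}. Two copies $X',X''$ of $X$ form an \emph{admissible coupling} if their pasts at some deterministic time are independent and if, at each time, the conditional law of the next letter of each copy given both pasts is its conditional law given its own past. The criterion reads as follows.
\begin{quote}
$\F^X$ is standard if and only if, for every $\F^X_0$-measurable random variable $\xi$ with finitely many values and every $\varepsilon>0$, some admissible coupling satisfies $\P[\xi'\ne\xi'']<\varepsilon$.
\end{quote}
Here $\xi'$ and $\xi''$ are the copies of $\xi$.

\subsection{Measuring the influence of the distant past}

Except in theorem~\ref{T-nogen} and its proof, $X$ is stationary. We denote by $\mu$ the law of $X^\pa_{-1}$, and by $Y$ a copy of $X$ independent of the other processes under consideration. We work under the assumption of~\cite{CL}.

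\begin{assumption}
For some $\sigma$-finite measure $\pi$ on $E$, a version of the law of $X_0$ given $X^\pa_{-1}=x$ has a density $f(\cdot|x)$ for every $x$, jointly measurable in both variables.
\end{assumption}

For $w\in E^n$, $n\ge0$, let $f(\cdot|w)$ be the density of $X_n$ given $X_{0:n-1}=w$. For two densities, set $\|p-q\|=\int[p-q]_+\d\pi$. The \emph{priming condition} says that for $\pi$-almost every $a$, one has $f(a|X^\pa_{-1})>0$ almost surely.

\begin{definition}
Letting $x,y$ range over $E^\pa$, $w$ over $E^n$ and $a$ over $E$, set
\begin{align*}
\gamma_n&=1-\inf\{f(a|xw)/f(a|yw):f(a|yw)>0\},\\
\delta_n&=\sup\|f(\cdot|xw)-f(\cdot|yw)\|,\\
\eta_n&=\E\,\|f(\cdot|Y_{0:n-1})-f(\cdot|X^\pa_{-1}Y_{0:n-1})\|,\\
\beta_n&=\E\,\|f(\cdot|X_{0:n-1})-f(\cdot|X^\pa_{n-1})\|.
\end{align*}
\end{definition}

The first three quantities are those of \cite{C,CL}. The last one involves only pasts that the process actually produces. Our main hypothesis bears on a pathwise version of $\eta_n$.

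\begin{definition}
For $x\in E^\pa$ and $w=(w_n)_{n\ge0}$, set
$$\Delta_n(x,w)=\Big[1-\frac{f(w_n|xw_{0:n-1})}{f(w_n|w_{0:n-1})}\Big]_+,\qquad
R_N(x,w)=\prod_{n<N}\big(1-\Delta_n(x,w)\big),$$
with $\Delta_n=0$ if the denominator vanishes. When the arguments are omitted, they are $(X^\pa_{-1},(Y_n)_{n\ge0})$. Set $R_\infty=\lim R_N$. The \emph{memory exponent} of $X$ is
$$\theta=\liminf_{N\to\infty}\ \E\Big[\min\Big(1,\frac{\log(1/R_N)}{\log N}\Big)\Big].$$
\end{definition}

Note that $\E[\Delta_n]=\eta_n$. The next proposition relates these quantities.

\begin{proposition}\label{P-theta}
(1) If the priming condition holds and $\sum\eta_n<\infty$, then $R_\infty>0$ almost surely, so $\theta=0$.

(2) If the priming condition holds and $\gamma_\infty=\lim\gamma_n<1$, then
$$\theta\le\frac1{1-\gamma_\infty}\liminf_{N\to\infty}\frac1{\log N}\sum_{n<N}\eta_n.$$

(3) If $\sum\beta_n<\infty$, then $\P[R_\infty>0]>0$.
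\end{proposition}

\subsection{Statement of the main results}

Bressaud, Maass, Mart\'inez and San Mart\'in \cite{BMMS} proved standardness on two letters when $\sum_k\prod_{n\le k}(1-\gamma_n)=\infty$. Conditions of the same shape are given in \cite{CFF} for a minorization coefficient, and in \cite{C,CL} for $\delta_n$. They all require bounds that are uniform in the past. For average influences, the best result known to us is the following one, first proved for finite $E$ by Ceillier~\cite{C}.

\begin{theorem}[Ceillier and Leuridan \cite{CL}]\label{T-CL}
If the priming condition holds and $\sum\eta_n<\infty$, then $X$ has a generating parametrization.
\end{theorem}

By proposition~\ref{P-theta}, this is contained in the case $\theta=0$ of our main theorem.

\begin{theorem}\label{T-main}
Assume that $X$ is ergodic, or that $\theta=0$.

(1) If $\theta<1/2$, then $\F^X$ is standard.

(2) If $\theta<1/4$, or if $\theta<1/2$ and $E$ has two elements, then $X$ has a stationary generating parametrization.
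\end{theorem}

For example, if $E$ is finite and $f$ is bounded away from zero, then $\eta_n=o(1/n)$ gives a generating parametrization. If moreover $f$ is continuous and $X$ is ergodic, then $\limsup n\eta_n<1/2$ gives standardness.

The next result removes the priming condition in the summable regime.

\begin{theorem}\label{T-noprim}
Assume that $\sum\beta_n<\infty$, or merely that $\P[R_\infty>0]>0$. The following are equivalent: $\F^X_{-\infty}$ is trivial; $\F^X$ is standard; $X$ has a stationary generating parametrization.
\end{theorem}

The strict inequality $\theta<1/2$ is needed, since the stationary alternating sequence on two letters is ergodic, has a non-trivial tail, and has $\theta=1/2$. Our hypotheses remain sharp among much more regular processes.

\begin{theorem}\label{T-sharp}
(1) For every $c>1/2$, there is a stationary process on two letters with $1/3\le f\le2/3$, $\gamma_n=O(1/n)$ and $\eta_n\le c/n$ for large $n$ (hence $\theta\le c$), whose filtration has a trivial tail and is not standard.

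(2) Let $(\varepsilon_n)_{n\ge1}$ be positive, with $n\varepsilon_n$ non-increasing and $\sum\varepsilon_n=\infty$. There is a stationary process on four letters with $f>0$ and $\eta_n+\beta_n=O(\varepsilon_n+n^{-3/2})$, whose filtration has a trivial tail and is not standard.
\end{theorem}

Part (1) also shows that square summability of the variations, which ensures uniqueness of the stationary law \cite{JO}, does not ensure standardness. Part (2) applies to $\varepsilon_n\sim1/(n\log n)$. It shows that summability cannot be replaced by a slower regular rate in theorems~\ref{T-CL} and~\ref{T-noprim}, and that the hypothesis $\gamma_\infty<1$ is needed in proposition~\ref{P-theta}(2). An earlier non-standard example satisfying the priming condition is in \cite[section 4.3]{C}.

One case remains open. With three letters or more and $1/4\le\theta<1/2$, we do not know whether a generating parametrization always exists. Our last result shows that this cannot be deduced from standardness by a general argument about filtrations.

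\begin{theorem}\label{T-nogen}
There is a non-stationary process $X$, each $X_n$ taking finitely many values, such that $\F^X$ is standard and $X$ has no generating parametrization.
\end{theorem}

These two properties were treated as interchangeable in \cite{S} and its addendum. The later papers \cite{C,CL,JLR} record as open the question whether the first implies the second.

\subsection{Couplings and recurrence}

We keep the Poisson coupling of \cite{CL}, but not their priming lemma or their successive approximations. We run two copies of $X$ with the same noise and prove that they coincide, as in the bivariate uniqueness method of \cite{AB}. The key estimate is a form of Kac's recurrence lemma \cite{Kac}: runs of agreement of length $N$ can start only at a fraction $1/N$ of the times. It replaces the auxiliary Markov chain of \cite{BMMS,C}.

Section~\ref{S-param} constructs the parametrization and section~\ref{S-rec} proves the recurrence lemma. Theorems~\ref{T-main} and~\ref{T-noprim} follow in section~\ref{S-end}. Sections~\ref{S-sharp} and~\ref{S-nogen} contain the counterexamples, and section~\ref{S-theta} proves proposition~\ref{P-theta}.

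\section{A parametrization and its self-joining}\label{S-param}

\subsection{The global coupling}

In this section, $\kappa=0$ if $E$ has two elements and $\kappa=1$ otherwise. There are a random variable $V$ and a measurable rule $g$ such that $g(V,p)$ has density $p$ for every density $p$, and
\begin{equation}\label{e-global}
\P[g(V,p)=g(V,q)\in\d a]\ge\frac{\min(p(a),q(a))}{1+\kappa\|p-q\|}\,\pi(\d a).
\end{equation}
On two letters, take the quantile coupling. In general, following \cite{CL}, let $V$ be a Poisson process of points $(a,y,t)\in E\times\mathbb R_+^2$ with intensity $\pi\otimes\d y\otimes\d t$. Let $g(V,p)$ be the first coordinate of the point with least $t$ among those with $y\le p(a)$. The first point under the graph of $\max(p,q)$ is uniform on a region of measure $1+\|p-q\|$. If it lies under $\min(p,q)$, it is selected for both $p$ and $q$. This proves~\eqref{e-global}.

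\subsection{Construction of the parametrization}

We modify this coupling so that distinct pasts sometimes move independently. Choose Borel sets $C_k\subset E^\pa$, $k\ge0$, which separate points, $C_k$ depending only on the last $k$ letters. Let $U_0=(K,V,V')$ have independent components, where $V'$ is a copy of $V$ and $\P[K=k]=2^{-k-1}$ for $k\ge0$. Set
$$\phi(x,U_0)=\begin{cases}g(V,f(\cdot|x))&\text{if }x\in C_K,\\ g(V',f(\cdot|x))&\text{otherwise.}\end{cases}$$
Then $\phi(x,U_0)$ has density $f(\cdot|x)$. If $x$ and $x'$ have the same last $n$ letters, they use the same variable whenever $K\le n$. Hence the measure $\P[\phi(x,U_0)=\phi(x',U_0)\in\d a]$ is at least
\begin{equation}\label{e-agree}
(1-2^{-n-1})\,\frac{\min(f(a|x),f(a|x'))}{1+\kappa\|f(\cdot|x)-f(\cdot|x')\|}\,\pi(\d a).
\end{equation}
If $x\ne x'$, some $C_k$ separates them. Therefore:
\begin{itemize}
\item[(I)] for $x\ne x'$, the law of $(\phi(x,U_0),\phi(x',U_0))$ dominates a positive multiple of the product of its marginals.
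\end{itemize}

For $s\in\Z$, draw $X^\pa_s$ with law $\mu$ and, independently, i.i.d.\ copies $(U_n)_{n>s}$ of $U_0$. Set $X_n=\phi(X^\pa_{n-1},U_n)$ for $n>s$. The resulting laws are consistent as $s\to-\infty$. Kolmogorov's extension theorem yields a stationary parametrization $U$ of $X$.

\subsection{Two copies driven by the same noise}\label{S-join}

Let $X'$ and $X''$ be conditionally independent given $U$, each with the conditional law of $X$ given $U$. The triple $(X',X'',U)$ is stationary, and both copies obey the recursion defined by $\phi$.

Since $(U_k)_{k>n}$ is independent of $\F^{X,U}_n$, the conditional law of $X^\pa_n$ given $U$ is $\F^U_n$-measurable. Consequently $(U_k)_{k>n}$ is also independent of $\F^{X',X'',U}_n$. Moreover, if $X'_0=X''_0$ almost surely, the conditional law of $X_0$ given $\F^U_0$ is a Dirac mass, so $U$ is generating.

\section{Recurrence lemma}\label{S-rec}

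Fix $\kappa\in\{0,1\}$. Two copies $X',X''$ of $X$ form a \emph{$\kappa$-coupling} if the following holds for every $t\ge1$ and $n\ge0$. Given that their pasts at time $t-1$ are $x$ and $x'$, with the same last $n$ letters, the conditional measure $\P[X'_t=X''_t\in\d a]$ is at least~\eqref{e-agree}. The pair of section~\ref{S-join} is an example. Set $c_0=\prod_{n\ge0}(1-2^{-n-1})>0$ and
$$d_n(x,w)=\|f(\cdot|w_{0:n-1})-f(\cdot|xw_{0:n-1})\|,\qquad S_N=R_N\prod_{n<N}(1-\kappa d_n).$$
We write $S_N(x,Y)$ for $S_N(x,(Y_n)_{n\ge0})$.

\begin{lemma}\label{L-S}
Set $\lambda_N=\min(1,\log(1/S_N)/\log N)$. Then $\liminf\E[\lambda_N]\le(1+\kappa)\theta$. Moreover $S_\infty=\lim S_N$ is almost surely positive on $\{R_\infty>0\}$.
\end{lemma}

\begin{proof}
Only $\kappa=1$ needs a proof. Since $\E[\Delta_n\mid X^\pa_{-1},Y_{0:n-1}]=d_n$, the ratio $R_N/\prod_{n<N}(1-d_n)$, with $0/0=0$, is a non-negative supermartingale starting at $1$. Its supremum $M$ is almost surely finite, and $S_N\ge R_N^2/M$. Both claims follow, because $\E[\min(1,\log M/\log N)]\to0$.
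\end{proof}

\begin{lemma}[Recurrence lemma]\label{L-rec}
Let $(X',X'')$ be a $\kappa$-coupling, and let $A_{k,t}=\{X'_{t-k:t-1}\ne X''_{t-k:t-1}\}$.

(1) For all $k,N\ge1$,
$$\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E\big[\one_{A_{k,t}}\,S_N(X'^\pa_{t-1},Y)\,S_N(X''^\pa_{t-1},Y)\big]\le\frac k{c_0N}.$$

(2) If $X$ is ergodic and $(1+\kappa)\theta<1/2$, or if $\theta=0$, then
$$\frac1T\sum_{t=1}^T\P[X'_t\ne X''_t]\to0.$$
\end{lemma}

\begin{proof}
(1) Take pasts $x,x'$ and a word $w$ of length $n$. Put $p=f(\cdot|xw)$, $q=f(\cdot|x'w)$ and $r=f(\cdot|w)$. Then
$$\min(p,q)\ge r\min(1,p/r)\min(1,q/r),$$
$$(1+\kappa\|p-q\|)^{-1}\ge(1-\kappa\|p-r\|)(1-\kappa\|q-r\|).$$
Multiply the bounds~\eqref{e-agree} along a word of length $N$ and integrate. The product of the factors $r$ is the density of $Y_{0:N-1}$. So, starting from $x$ and $x'$, the copies agree during $N$ steps with probability at least $c_0\E[S_N(x,Y)S_N(x',Y)]$.

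Now count the times $t\in[1,T]$ such that $A_{k,t}$ occurs and the copies agree on $[t,t+N-1]$. The last disagreement before such a time lies in $[1-k,T-1]$ and is followed by $N$ agreements. These disagreement times are more than $N$ apart, and each corresponds to at most $k$ values of $t$. The count is thus at most $k((T+k)/N+1)$. Taking expectations proves (1).

(2) Give $E$ a compact metrizable topology generating its $\sigma$-field, and set $D_t=\one_{\{X'_t\ne X''_t\}}$. Consider the laws of $(X',X'',D)$ shifted by a time uniform in $[1,T]$, and let $Q$ be any weak limit point as $T\to\infty$. It is enough to show that $D=0$ under $Q$.

The law $Q$ is stationary, and its first two marginals are the law of $X$. Let $A_k$ be the event that $D$ takes the value $1$ in $[-k,-1]$; it is open and closed. For fixed $w$, the function $S_N(\cdot,w)$ is a limit in $L^1(\mu)$ of continuous $[0,1]$-valued functions. Since the marginals do not depend on $T$, (1) passes to the limit:
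\begin{equation}\label{e-kac}
\E_Q\big[\one_{A_k}\,S_N(X'^\pa_{-1},Y)\,S_N(X''^\pa_{-1},Y)\big]\le k/(c_0N).
\end{equation}

Suppose that $A=\bigcup_kA_k$ has positive probability. By stationarity, $A$ is shift-invariant up to a null set. Put $L_N=\lambda_N(X'^\pa_{-1},Y)+\lambda_N(X''^\pa_{-1},Y)$. Given $A$, each copy has a stationary law that is absolutely continuous with respect to the law of $X$. If $X$ is ergodic, these laws are equal, so $\E_Q[L_N|A]=2\E[\lambda_N]$. In all cases, $\E_Q[L_N|A]\le2\E[\lambda_N]/Q(A)$. Under either hypothesis, lemma~\ref{L-S} gives $\varepsilon\in(0,1/2)$ such that $\E_Q[L_N|A]\le1-2\varepsilon$ for infinitely many $N$.

For those $N$, Markov's inequality gives $Q[L_N\le1-\varepsilon\,|A]\ge\varepsilon$. On this event, the product of the two factors $S_N$ is at least $N^{\varepsilon-1}$. Fix $k$ with $Q(A_k|A)\ge1-\varepsilon/2$. Then~\eqref{e-kac} yields
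$$Q(A)\,\frac\varepsilon2\,N^{\varepsilon-1}\le\frac k{c_0N}$$
for infinitely many $N$, which is impossible.
\end{proof}

\section{End of the proofs of theorems~\ref{T-main} and~\ref{T-noprim}}\label{S-end}

\subsection{Proof of theorem~\ref{T-main}}

For part (1), take independent pasts at time $0$. At each later time, use a maximal coupling of the two conditional laws. This is an admissible $0$-coupling. By lemma~\ref{L-rec}, for every $L$ and $\varepsilon>0$ there is a time $t$ such that $\P[X'_{t-L:t}\ne X''_{t-L:t}]<\varepsilon$. Shift this time to $0$. Every $\F^X_0$-measurable variable with finitely many values equals a function of some $X_{-L:0}$ outside an event of arbitrarily small probability. Hence the I-cosiness criterion holds.

For part (2), apply lemma~\ref{L-rec} to the stationary pair of section~\ref{S-join}. We get $X'_0=X''_0$ almost surely, so $U$ is generating. \qed

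\subsection{Proof of theorem~\ref{T-noprim}}

Assume that $\P[R_\infty>0]>0$ and that the tail is trivial. We must show that the pair of section~\ref{S-join} is almost surely equal. Let $A=\{X'^\pa_{-1}\ne X''^\pa_{-1}\}$. Since the pair is stationary and $S_\infty\le S_N$, lemma~\ref{L-rec}(1) gives
$$S_\infty(X'^\pa_{-1},Y)\,S_\infty(X''^\pa_{-1},Y)=0\quad\text{almost surely on }A.$$
By lemma~\ref{L-S} and Fubini's theorem, there is a sequence $w$ such that the set $G=\{x:S_\infty(x,w)>0\}$ has two properties: $\mu(G)>0$, and almost surely on $A$, the two pasts at time $-1$ are not both in $G$.

Distinct pasts remain distinct when they are extended. By stationarity, almost surely on $A$, the pasts at time $n-1$ are not both in $G$, for any $n\ge1$. Let $h_n(x)$ be the probability that $n$ steps of the kernel $f$ lead from $x$ into $G$. By (I), on $A$, the law of $n$ independent steps is absolutely continuous with respect to the conditional law of the next $n$ steps of the pair. Hence $h_n(X'^\pa_{-1})\,h_n(X''^\pa_{-1})=0$ almost surely on $A$, and
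$$\P(A)\le2\mu\{h_n=0\}.$$
But $h_n(X^\pa_{-1})$ has the law of $\P[X^\pa_{-1}\in G\mid\F^X_{-n-1}]$, which converges almost surely to $\mu(G)>0$. Therefore $\P(A)=0$. \qed

\section{Proof of theorem~\ref{T-sharp}}\label{S-sharp}

\subsection{The constant $1/2$}

Let $E=\{0,1\}$, with the counting measure. We add rare perturbations of both signs to a fair coin. Two pasts then differ from each other about twice as much as each differs from the average.

\paragraph{Construction.}
Choose $\alpha>1/2$ and $r>1$ with $r\alpha<c$, and set $n_j=\lceil r^j\rceil$. Choose an integer $K\ge2$ with $2\alpha-4r\alpha/K>1$. Let $J$ be at least twice the number of indices $j$ with $m\le n_j<Km$, for every $m\ge2$. Choose $p\in(0,1)$ so small that
$$\alpha_1=2\alpha(1-p)^J-4r\alpha/K>1,$$
and set $c_j=\alpha(r-1)/(pr^j)$. Given functions $\chi_j:E^{n_j}\to\{0,1\}$ for $j\ge j_0$, define
$$F_m(x)=\sum_{j\ge j_0,\ n_j\ge m}c_j\,(2x_{-n_j-1}-1)\,\chi_j(x_{-n_j:-1}),\qquad f(1|x)=\tfrac12+F_0(x).$$
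Let $t_m=p\sum c_j$, summed over the same indices. For $m>n_{j_0}$,
$$\alpha/(m-1)\le t_m\le r\alpha/(m-1).$$
We have $|F_m|\le t_m/p$, and $F_0-F_m$ depends only on the last $m$ letters. Thus $\delta_m\le2t_m/p$. Fix $j_0$ so large that $\iota=(\sum_{m\ge0}(2t_m/p)^2)^{1/2}$ satisfies
$$\iota\le1/6,\qquad r\alpha(1+4\iota/p)<c.$$
Then $1/3\le f\le2/3$ and $\gamma_m=O(1/m)$. Since $f$ is continuous, there is a stationary process $X$ with this kernel.

\paragraph{Triviality of the tail.}
The relative entropy between the laws of the whole future given two pasts is at most $\frac92\sum\delta_m^2$. By Pinsker's inequality, their total variation distance is at most $3\iota/2\le1/4$. Approximating a tail event $A$ by cylinder events, we get $|\one_A-\P(A)|\le1/4$ almost surely. So $\P(A)\in\{0,1\}$. The same distance bound, together with $|\E[2X_{-1}-1]|\le\iota$, gives
\begin{equation}\label{e-sign}
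\E\big|\E[2X_{-1}-1\mid(X_n)_{n\ge0}]\big|\le4\iota.
\end{equation}

\paragraph{Choice of the functions $\chi_j$.}
For large $m$, put $s=\lceil8\log m\rceil$, so that $s^2\le m-s$. Let $Q_u$ be the law of the next $s$ letters after the past $u$ for the kernel $\frac12+F_0-F_{s^2}$. It depends only on the last $s^2$ letters of $u$ and on the $\chi_j$ with $n_j<s^2$. Also, $Q_u(\sigma)\le(2/3)^s\le m^{-3}$ for every $\sigma\in E^s$.

Since $F_{s^2}=O(s^{-2})$, the true probability of $\sigma$ after any past sharing its last $s^2$ letters with $u$ is $(1+O(1/s))Q_u(\sigma)$. The same holds for the product along $\sigma$ of the minima of the transition probabilities from two such pasts.

\begin{lemma}\label{L-hash}
The $\chi_j$ can be chosen so that, as $m\to\infty$ and uniformly in $u,u'$,
\begin{align}
\sum_\sigma Q_u(\sigma)\,|F_m(u\sigma)|&\le(r\alpha+o(1))/m,\label{e-up}\\
\sum_\sigma Q_u(\sigma)\,|F_m(u\sigma)-F_m(u'\sigma)|&\ge(\alpha_1-o(1))/m.\label{e-low}
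\end{align}
In~\eqref{e-low}, the longest common suffix of $u$ and $u'$ has length exactly $m-s$.
\end{lemma}

\begin{proof}
Draw all the values of all the $\chi_j$ independently, equal to $1$ with probability $p$. Replace $F_m$ by $H=F_m-F_{m^2}$, at a cost $O(m^{-2})$. There are then at most $4^{m^2}$ pairs $(u,u')$ to consider. Condition on the $\chi_j$ with $n_j<s^2$, which fixes $Q_u$.

Clearly $\E|H(u\sigma)|\le t_m$. The difference $H(u\sigma)-H(u'\sigma)$ is a sum of independent Bernoulli variables with signed coefficients. An index with $n_j>m$ contributes two coefficients $\pm c_j$, and an index with $n_j=m$ contributes one coefficient $\pm2c_j$. At most $J$ of these variables have $n_j<Km$. Considering the event that exactly one of those equals $1$, we get
$$\E|H(u\sigma)-H(u'\sigma)|\ge2(1-p)^J(t_m-t_{Km})-2t_{Km}\ge(\alpha_1-o(1))/m.$$

In each of the two sums, the absolute values are $O(1/m)$ and are independent for different $\sigma$. Moreover $\sum_\sigma Q_u(\sigma)^2\le m^{-3}$. By Hoeffding's inequality, a deviation $m^{-5/4}$ from the mean has probability at most $2\exp(-c'm^{5/2})$, with $c'>0$. A union bound and the Borel--Cantelli lemma conclude the proof.
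\end{proof}

\paragraph{The influences.}
We have
$$\eta_m\le\E|F_m(X^\pa_{-m-1}Y_{-m:-1})|+\E\big|\E[F_m(Y^\pa_{-1})\mid Y_{-m:-1}]\big|.$$
Conditioning on $X$ and $Y^\pa_{-s-1}$ and using~\eqref{e-up}, the first term is at most $(r\alpha+o(1))/m$. In the second term, condition the $j$-th summand on $Y_{-n_j:-1}$ first. By~\eqref{e-sign}, this term is at most $4\iota t_m/p$. Hence $\limsup m\eta_m<c$.

\paragraph{Non-standardness.}
For pasts with $x_{-1}\ne x'_{-1}$, let
$$a_m=\sum_{w\in E^m}\prod_{n<m}\min\big(f(w_n|xw_{0:n-1}),f(w_n|x'w_{0:n-1})\big).$$
The difference $a_m-a_{m+1}$ is the same sum with the extra factor $|F_m(xw)-F_m(x'w)|$. Sum first over the last $s$ letters of $w$. By~\eqref{e-low},
$$a_m-a_{m+1}\ge a_{m-s}(\alpha_1-o(1))/m\ge a_m(\alpha_1-o(1))/m.$$
So $a_m\le Cm^{-\alpha_2}$ for some $\alpha_2>1$, uniformly in $x,x'$.

In an admissible coupling, the conditional probability of agreeing for $m$ steps after a disagreement is therefore at most $Cm^{-\alpha_2}$. The pasts at time $0$ differ almost surely, because $\mu$ has no atom. Decomposing according to the last disagreement gives
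$$\P[X'_{-L:0}=X''_{-L:0}]\le C\sum_{m>L}m^{-\alpha_2}.$$
For large $L$ this is less than $1/2$, so I-cosiness fails. \qed

\subsection{Evaluation of polynomials}\label{S-poly}

The remaining examples use a variant of Tsirelson's bricks, which are described in \cite{CL2}. Let $q_j=2^{2^{\lfloor j/3\rfloor}}$ and $W_j=\mathbb F_{q_j}^2$. We identify $W_{j+1}$ with a set of polynomials over $\mathbb F_{q_j}$. If $q_{j+1}=q_j$, the pair $(a,b)$ is the polynomial $aT+b$. If $q_{j+1}=q_j^2$, we fix a bijection with the polynomials of degree at most $3$. Set
$$\psi_j(z,\tau)=(\tau,z(\tau))\in W_j\qquad(z\in W_{j+1},\ \tau\in\mathbb F_{q_j}).$$
We need two properties.
\begin{itemize}
\item[(P1)] If $z\ne z'$, the ranges of $\psi_j(z,\cdot)$ and $\psi_j(z',\cdot)$ have at most three common points.
\item[(P2)] If $3$ divides $j$ and $\tau,\tau'$ are independent and uniform, then for every $z$, the law of $\psi_j(\psi_{j+1}(z,\tau'),\tau)$ is within $1/q_j$ of the uniform law in total variation.
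\end{itemize}
Indeed, (P1) counts roots. In (P2), for $z=(a,b)$, the variable is $(\tau,(\tau+a)\tau'+b)$.

\subsection{Slowly divergent influences}

We store a non-standard chain in a sparse memory, which changes very slowly and is displayed one bit at a time.

\paragraph{Construction.}
Set $b_i=16^i\varepsilon_{16^i}$ for $i\ge1$. Since $n\varepsilon_n$ is non-increasing, $\sum b_i=\infty$. Split the positive integers into consecutive finite intervals $I_1,I_2,\dots$, each $I_j$ being partitioned into classes $I_{j,z}$, $z\in W_j$, with $\sum_{i\in I_{j,z}}b_i\ge2$. On each class, fix a probability with dyadic weights, the weight of $i$ being at most $b_i$.

The memory is a sequence of bits $B=(B_i)_{i\ge1}$. Let $Z^j\in W_j$ be the class of the first $i\in I_j$ with $B_i=1$, or a fixed element of $W_j$ if there is none.

Let $\omega_t=(\xi_t,\nu_t,\upsilon_t)$ be i.i.d., made of two fair bits and a uniform variable on $[0,1]$, all independent. An \emph{instruction of length $\ell$} is executed at time $t$ if $\xi_{t-\ell-1:t}=01^\ell0$. Its \emph{mark} is $\nu_{t-\ell:t-1}$. It is \emph{contained} in a time interval if $[t-\ell-1,t]$ is. Given $\rho_i\in(0,1/2)$ and increasing odd integers $\ell_j$, only the following instructions act on the memory.
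\begin{itemize}
\item Length $2i$, called \emph{query $i$}: the bit $B_i$ is flipped if $\upsilon_t<\rho_i$.
\item Length $\ell_j$, called \emph{refresh $j$}: read a uniform $\tau\in\mathbb F_{q_j}$ from the mark. With other bits of the mark, draw $i$ according to the probability fixed on the class $I_{j,\psi_j(Z^{j+1},\tau)}$. Set $B_i=1$ and erase the other bits of $I_j$.
\end{itemize}
The process is $X_t=(\xi_t,\zeta_t)$, where $\zeta_t$ is the new value of $B_i$ at a query $i$, and $\zeta_t=\nu_t$ at all other times. In particular, instructions and marks can be read from $X$.

The updates are continuous maps of the compact memory space. Averaging over starting times and taking a weak limit gives a stationary pair $(\omega,B)$ obeying these rules, in which $(\omega_u)_{u>t}$ is independent of $(\omega,B)^\pa_t$.

\paragraph{Choice of the parameters.}
Choose increasing integers $N_k$ with the following property. For $n\ge N_k$, with probability at least $1-n^{-2}$, an interval of length $n$ contains queries of all the bits of $I_k$, followed by queries of all the bits of $I_{k-1}$, and so on down to $I_1$. This is possible because a fixed pattern is missing with exponentially small probability.

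For increasing integers $T_j$, let $\mathcal E_j$ be the event that
\begin{itemize}
\item $(-T_j,-T_j/2]$ contains refreshes $j,j-1,\dots,1$, in this order;
\item during $(-T_j,0]$, no refresh $j+1$ is executed and no bit of $I_j\cup I_{j+1}$ is flipped.
\end{itemize}
Choose $\ell_1,T_1,\ell_2,T_2,\dots$ successively large, and then the $\rho_i$ small. We can ensure that the marks are long enough and that
\begin{equation}\label{e-par}
2^{-\ell_j}\le N_{j+1}^{-3},\qquad\P(\mathcal E_j)\ge1-2^{-j},\qquad\P[B_i(0)=1]\le2b_i.
\end{equation}
For the last bound, let $i\in I_j$. The last refresh $j$ sets $B_i=1$ with probability at most $b_i$. The probability of a later flip is at most $\rho_i$ times the mean age of that refresh, which is finite.

\paragraph{The kernel.}
The memory is updated by reading $X$, since a query $i$ sets $B_i$ to the displayed bit. We note the following fact.
\begin{itemize}
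\item[($*$)] Suppose that two histories have the same letters on an interval containing the ordered queries of $I_k,\dots,I_1$, and that neither executes a refresh $j\ge k$ during this interval. Then their memories agree on $I_1\cup\dots\cup I_k$ at its end.
\end{itemize}
Indeed, the bits of $I_k$ agree once they have been queried. From then on, refreshes $k-1$ have the same effect in both histories, and one continues by descending induction.

By~\eqref{e-par}, for $N_k\le n<N_{k+1}$, the conditions of ($*$) fail on a given interval of length $n$ with probability $O(n^{-2})$. Hence $B(t)$ is $\F^X_t$-measurable. The law of the next letter is thus determined by the memory and by the current run of ones in $\xi$. It charges all four letters, since $\rho_i>0$. Consequently, for almost every $x$ and every word $w$, the memory of $xw$ is obtained from that of $x$ by reading $w$.

\paragraph{The influences.}
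Compare the histories $Y^\pa_{-1}$ and $X^\pa_{-n-1}Y_{-n:-1}$, and let $e_n$ be the mean distance between the corresponding laws of the next letter. Convexity gives $\eta_n\le e_n$, and the triangle inequality then gives $\beta_n\le2e_n$. In both histories, the first coordinates are independent fair bits.

Take $k$ with $N_k\le n<N_{k+1}$. Outside an event of probability $O(n^{-2})$, fact ($*$) applies to the window $[-n,-1]$. The two laws can then differ only if, for some $i\notin I_1\cup\dots\cup I_k$, the following three events occur.
\begin{itemize}
\item[(a)] The first coordinates in the window end with $01^{2i}$.
\item[(b)] The window contains no query $i$.
\item[(c)] In one of the histories, either $B_i(-n-1)=1$, or a query $i$ is executed at the first zero of the window.
\end{itemize}
Event (a) has probability at most $4^{-i}$, and event (c) has probability $O(b_i+2^{-i})$.

To bound (b), consider $2^\ell$ consecutive starting positions for the pattern $01^\ell0$. Each occurrence has probability $2^{-\ell-2}$, and two occurrences share at most one bit. By Bonferroni's inequality, a block of $2^{\ell+1}$ fair bits contains the pattern with probability at least $3/16$. So the middle half of the window contains no query $i$ with probability $O(\exp(-c'n4^{-i}))$, where $c'>0$.

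For $i\le n/12$, this event, (a) and (c) are independent. The larger values of $i$ contribute $O(4^{-n/12})$. Therefore
$$e_n\le O(n^{-2})+C\sum_i(b_i+2^{-i})\,4^{-i}\exp(-c'n4^{-i}).$$
The terms with $16^i<n$ sum to $O(\exp(-c'\sqrt n))$. For the others, $b_i\le n\varepsilon_n$. Hence $e_n=O(\varepsilon_n+n^{-3/2})$.

\paragraph{Triviality of the tail.}
Fix $A\in\sigma(X_{-m:0})$, and let $j$ be a large multiple of $3$. Read $\tau'$ and $\tau$ from the last refreshes $j+1$ and $j$ contained in $(-T_{j+1},-T_{j-1}]$, using auxiliary uniform variables if there are none. On $\mathcal E_{j-1}\cap\mathcal E_j\cap\mathcal E_{j+1}$, the variable $Z^j$ is constant on $[-T_{j-1},0]$ and equal to
$$Z=\psi_j\big(\psi_{j+1}(Z^{j+2}(-T_{j+1}),\tau'),\tau\big).$$
On the same event, the bits of $I_1\cup\dots\cup I_{j-1}$ during $[-T_{j-1}/2,0]$ are determined by $Z$ and $\bar\omega=\omega_{-T_{j-1}+1:0}$. So $\one_A$ equals a function of $(Z,\bar\omega)$ with probability tending to $1$.

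The pair $(\tau,\tau')$ is uniform and independent of $\F^X_{-T_{j+1}}\vee\sigma(\bar\omega)$, and $\bar\omega$ is independent of $\F^X_{-T_{j+1}}$. By (P2), $\P[A\mid\F^X_{-T_{j+1}}]$ converges in $L^1$ to a constant. Thus the tail is trivial.

\paragraph{Non-standardness.}
On $\mathcal E_j$, the variable $Z^{j+1}$ is constant on $[-T_j,0]$, and $Z^j(0)=\psi_j(Z^{j+1}(-T_j),\tau)$, where $\tau$ is read from the last refresh $j$. Hence
$$\P[\mathcal E_j\,;\,Z^j(0)=z\mid\F^X_{-T_j}]\le1/q_j\quad\text{for every }z.$$
In an admissible coupling, the same bound holds for each copy given both pasts. Let $u_j$ be the probability that the two copies of $Z^j(0)$ are equal. By (P1),
$$u_j\le u_{j+1}+2^{1-j}+3/q_j.$$
For large $j$, the pasts at time $-T_j$ are independent, so
$$u_{j+1}\le2^{1-j}+\max_z\P[Z^{j+1}(0)=z]\to0.$$
Therefore $u_j\le\sum_{l\ge j}(2^{1-l}+3/q_l)$ for every admissible coupling. This is less than $1/2$ for large $j$, so I-cosiness fails. \qed

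\section{Proof of theorem~\ref{T-nogen}}\label{S-nogen}

Uniform laws on the complements of points can be coupled better in pairs than all at once; see \cite{C,BGH}. We amplify this difference by repetition. A parametrization may use the whole past of a trajectory, so we must also prevent each copy from identifying the other.

\subsection{Construction}

The negative time axis is divided into stages $\dots,4,3,2$. Stage $j$ receives $Z_{j+1}\in W_{j+1}$ and ends with a letter $Z_j\in W_j$, in the notation of section~\ref{S-poly}. Number the elements of $W_{j+1}$ from $1$ to $n$. Set $M=j^8$, $L_j=\lceil\log j/\log(3/2)\rceil$ and
$$V_z=\{z\}\times\{1,\dots,M^{5^z}\}\times\{1,\dots,M^{5^{n-z}}\}.$$
Given $Z_{j+1}=z$, the stage emits the following letters, one per unit of time, each with fresh randomness.
\begin{enumerate}
\item Two uniform letters, which complete $z$ into a uniform point $v\in V_z$.
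\item $L_j$ rounds of two letters. The first is a uniform \emph{table} $h:\bigcup_{y}V_y\to\{1,2,3\}$. The second is an \emph{answer}, uniform in $\{1,2,3\}\setminus\{h(v)\}$.
\item The list of tables and answers, called the \emph{transcript}, is sent by a fixed injection to an element $z_K\in W_K$, for some fixed $K>j$. The stage emits $z_k=\psi_k(z_{k+1},\tau_k)$ for $k=K-1,\dots,j$, with uniform $\tau_k$. Finally $Z_j=z_j$.
\end{enumerate}
The sets $W_j$ are finite, so the chain $(Z_j)$ has an entrance law by compactness. This defines $X$ up to time $0$. We take $X$ constant afterwards.

\subsection{Standardness}

Take two copies that are independent until the beginning of stage $J$. If their inputs to a later stage are equal, let them emit the same letters. Otherwise, draw their points $v,v'$ independently, use the same tables, couple the answers maximally, and use the same $\tau_k$. This coupling is admissible.

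For distinct inputs, $h(v)$ and $h(v')$ are independent. So the answers in a round agree with probability $\frac13+\frac23\cdot\frac12=\frac23$, and stage $j$ merges the copies with probability at least $(2/3)^{L_j}\ge2/(3j)$. This series diverges. On any fixed window, the copies thus agree with probability tending to $1$ as $J\to\infty$. Hence $\F^X$ is I-cosy, and therefore standard.

\subsection{A bound for one round}

\begin{lemma}\label{L-round}
Let $V,V'$ be disjoint finite sets. Let $\lambda$ be a measure on $V\times V'$ with total mass $|\lambda|\le1$ and $\lambda(v,v')\le B/(|V||V'|)$, where $B^2\le|V|/M$ and $B\le|V'|/M$. Let $h:V\cup V'\to\{1,2,3\}$ be uniform. Then
$$\E\Big[\max_\varphi\lambda\{(v,v'):\varphi(v)=\varphi(v')\}\Big]\le\tfrac58|\lambda|+3M^{-1/4},$$
where the maximum is over the maps $\varphi:V\cup V'\to\{1,2,3\}$ that differ from $h$ at every point.
\end{lemma}

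\begin{proof}
Let $\lambda(v)=\sum_{v'}\lambda(v,v')$, and discard the points $v$ where it vanishes. Set $e_a=\one_{\{h\ne a\}}-\frac23$ and
\begin{align*}
G_1&=\sum_a\sum_{v',v''\in V'}\Big|\sum_{v\in V}e_a(v)\frac{\lambda(v,v')\lambda(v,v'')}{\lambda(v)}\Big|,\\
G_2&=\sum_a\sum_{v\in V}\Big|\sum_{v'\in V'}e_a(v')\lambda(v,v')\Big|.
\end{align*}
For fixed $a$, the values of $e_a$ are independent, centred and bounded by $1$. Also $\sum_{v'}\lambda(v,v')^2\le\lambda(v)B/(|V||V'|)$. The Cauchy--Schwarz inequality gives
$$\E[G_1]\le3B|V|^{-1/2}\le3M^{-1/2},\qquad\E[G_2]\le3(B/|V'|)^{1/2}\le3M^{-1/2}.$$

Given $\varphi$, put $p_v(a)=\lambda(\{v\}\times\{\varphi=a\})/\lambda(v)$. Any probability $p$ on three points satisfies $\sum p(a)^2\le\frac59+2[\max p-\frac23]_+$. Since $\one_{\{\varphi=a\}}\le\frac23+e_a$, it follows that
$$\sum_v\lambda(v)\sum_ap_v(a)^2\le\tfrac59|\lambda|+2G_2.$$
Using the same inequality at the point $v$ and expanding $p_v(a)^2$,
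$$\sum_v\lambda(v)p_v(\varphi(v))^2\le\sum_v\lambda(v)\sum_a\big(\tfrac23+e_a(v)\big)p_v(a)^2\le\tfrac{10}{27}|\lambda|+\tfrac43G_2+G_1.$$
By Cauchy--Schwarz again,
$$\sum_v\lambda(v)p_v(\varphi(v))\le\sqrt{10/27}\,|\lambda|+\big(\tfrac43G_2+G_1\big)^{1/2}.$$
The right-hand side does not involve $\varphi$. Take expectations, and use $\sqrt{10/27}<5/8$ and $\sqrt7<3$.
\end{proof}

\subsection{No parametrization is generating}

Let $U$ be any parametrization, with update maps $\phi_t$. Let $s$ be the time at which $Z_J$ is emitted. Take a copy $X'^\pa_s$ of $X^\pa_s$ independent of $(X,U)$, and extend it with the same maps $\phi_t$ and the same $U_t$, $t>s$. Then $X$ and $X'$ are conditionally i.i.d.\ given $(U_t)_{t>s}$. If $U$ were generating, martingale convergence would give
\begin{equation}\label{e-gen}
\P[Z_j=Z'_j]\to1\quad\text{as }J\to\infty,\text{ for every }j.
\end{equation}

Consider a stage $j<J$. Condition on the pasts of $X$, $X'$ and $U$ at its beginning, and suppose that the inputs differ, say $z<z'$. Let $\lambda$ be the law of the two points $(v,v')$. At each of the first two steps, both letters are conditionally uniform, so any given pair has probability at most the inverse of the larger range. Thus
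$$\lambda(v,v')\le M^{-5^{z'}-5^{n-z}}=\frac B{|V_z||V_{z'}|},\qquad B=M^{5^z+5^{n-z'}}.$$
Both $V_z$ and $V_{z'}$ have at least $MB$ elements. The larger has at least $MB^2$ elements, since $\max(5^{z'},5^{n-z})\ge5\max(5^z,5^{n-z'})$. So lemma~\ref{L-round} applies to $\lambda$ and to all its restrictions, after exchanging the two sets if necessary.

Given everything that precedes a round, the probability that both tables equal a prescribed table is at most its uniform probability. The variable $U_t$ used for the answers is then independent of all that precedes it. Hence the probability that the transcripts agree is at most the probability of equal answers in the following experiment. Draw $(v,v')$ with law $\lambda$. Independently, draw common i.i.d.\ uniform tables and the variables $U_t$ of the answer steps. Compute the answers of both copies with the maps $\phi_t$.

Once the tables and the $U_t$ are fixed, the answers in round $l$ define a map on $V_z\cup V_{z'}$, which almost surely differs from the $l$-th table everywhere. Let $\lambda_l$ be the restriction of $\lambda$ to the pairs with equal answers in the first $l$ rounds. It is independent of the next table. Lemma~\ref{L-round} gives
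$$\E|\lambda_{l+1}|\le\tfrac58\E|\lambda_l|+3j^{-2}.$$
So the transcripts agree with probability at most $(5/8)^{L_j}+8j^{-2}$. If they differ, then by (P1), $Z_j=Z'_j$ has conditional probability at most $\sum_{k\ge j}3/q_k$. Altogether,
$$\P[Z_j=Z'_j]\le\P[Z_{j+1}=Z'_{j+1}]+\sigma_j,\qquad\sigma_j=(5/8)^{L_j}+8j^{-2}+\sum_{k\ge j}3/q_k.$$
The series $\sum\sigma_j$ converges, because $8/5>3/2$. Finally, $Z_J$ and $Z'_J$ are independent with uniform first coordinates, so they are equal with probability at most $1/q_J$. Hence
$$\limsup_{J\to\infty}\P[Z_j=Z'_j]\le\sum_{l\ge j}\sigma_l.$$
For large $j$, this contradicts~\eqref{e-gen}. \qed

\section{Proof of proposition~\ref{P-theta}}\label{S-theta}

Assume the priming condition. Then $f(a|x)>0$ for $\mu\otimes\pi$-almost every $(x,a)$. By stationarity, the image of $\mu\otimes\pi$ under concatenation is absolutely continuous with respect to $\mu$. By induction, $f(w_n|xw_{0:n-1})>0$ for $\mu\otimes\pi^{\otimes(n+1)}$-almost every $(x,w_{0:n})$. Hence $\Delta_n<1$ almost surely for every $n$.

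(1) We have $\E[\sum\Delta_n]=\sum\eta_n<\infty$, so $R_\infty>0$ almost surely. Dominated convergence gives $\theta=0$.

(2) The density $f(\cdot|w)$ is an average of densities $f(\cdot|yw)$, so $\Delta_n\le\gamma_n$ almost surely. If $\gamma_k<1$, then
$$\log(1/R_N)\le\log(1/R_k)+\frac1{1-\gamma_k}\sum_{k\le n<N}\Delta_n.$$
The first term is almost surely finite, so it does not contribute to $\theta$. Take expectations in the second term, and let $k\to\infty$.

(3) We no longer assume the priming condition. Set
$$R'_N=\prod_{n<N}\min\Big(1,\frac{f(X_n|X_{0:n-1})}{f(X_n|X^\pa_{n-1})}\Big).$$
The factor of index $n$ is almost surely positive and has mean $1-\beta_n$. Hence $\lim R'_N>0$ almost surely. On the other hand, both $\E[R_N]$ and $\E[R'_N]$ are equal to
$$\int\prod_{n<N}\min\big(f(w_n|w_{0:n-1}),f(w_n|xw_{0:n-1})\big)\,\pi^{\otimes N}(\d w)\,\mu(\d x).$$
Letting $N\to\infty$ gives $\E[R_\infty]>0$. \qed

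\begin{thebibliography}{99}
\bibitem{AB} D.~Aldous, A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.} 15 (2005), 1047--1110.
\bibitem{BGH} M.~Bavarian, B.~Ghazi, E.~Haramaty, P.~Kamath, R.~Rivest, M.~Sudan. Optimality of correlated sampling strategies. \emph{Theory of Computing} 16 (2020).
\bibitem{BMMS} X.~Bressaud, A.~Maass, S.~Mart\'inez, J.~San Mart\'in. Stationary processes whose filtrations are standard. \emph{Ann. Probab.} 34 (2006), 1589--1600.
\bibitem{C} G.~Ceillier. Sufficient conditions of standardness for filtrations of stationary processes taking values in a finite space. \emph{Ann. Probab.} 40 (2012), 1980--2007.
\bibitem{CL} G.~Ceillier, C.~Leuridan. Sufficient conditions for the filtration of a stationary processes to be standard. \emph{Probab. Theory Related Fields} 167 (2017), 979--999; arXiv:1110.5465.
\bibitem{CL2} G.~Ceillier, C.~Leuridan. Filtrations at the threshold of standardness. arXiv:1208.0110.
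\bibitem{CFF} F.~Comets, R.~Fern\'andez, P.~Ferrari. Processes with long memory: regenerative construction and perfect simulation. \emph{Ann. Appl. Probab.} 12 (2002), 921--943.
\bibitem{ES} M.~\'Emery, W.~Schachermayer. On Vershik's standardness criterion and Tsirelson's notion of cosiness. \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755 (2001), 265--305.
\bibitem{JLR} \'E.~Janvresse, S.~Laurent, T.~de la Rue. Standardness of monotonic Markov filtrations. arXiv:1501.02166.
\bibitem{JO} A.~Johansson, A.~\"Oberg. Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.} 10 (2003), 587--601.
\bibitem{Kac} M.~Kac. On the notion of recurrence in discrete stochastic processes. \emph{Bull. Amer. Math. Soc.} 53 (1947), 1002--1010.
\bibitem{S} W.~Schachermayer. On certain probabilities equivalent to Wiener measure, d'apr\`es Dubins, Feldman, Smorodinsky and Tsirelson. \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709 (1999); addendum, December 2001.
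\end{thebibliography}

\end{document}
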